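\documentclass[11pt]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Weighted multilinear detection in polynomial space\\
for faster motif and Steiner tree discovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Algebraic algorithms solve $k$-Multilinear Detection (\textsc{$k$-MlD}) and
\textsc{Graph Motif} in $O^*(2^k)$ time and polynomial space, but they cannot
handle large weights. With such weights, the known polynomial-space algorithms
take roughly the $4^k$ steps of divide and conquer. We solve weighted
\textsc{$k$-MlD} in polynomial space and randomized $O^*(3.46^k)$ time. For
circuits with exactly $k$ variables our algorithm is deterministic and takes
$O^*(3.12^k)$ time. This case includes the weighted versions of
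\textsc{Colorful Motif}, \textsc{Steiner Tree} and \textsc{Set Cover}. Both
algorithms have a quadratic quantum speedup, still in polynomial space.
\end{abstract}

\section{Introduction}

In the \textsc{Graph Motif} problem \cite{LFS} we look for $k$ vertices of a
colored graph that are connected and carry a prescribed multiset of colors.
Guillemot and Sikora \cite{GS} reduced it to \textsc{$k$-MlD}, the problem of
deciding whether a circuit produces a multilinear monomial of degree $k$
\cite{K08,W09}. Koutis \cite{K12} built the colors into the detection algorithm
and lowered the running time\footnote{Factors polynomial in the input length $n$
are suppressed by $O^*()$. We write $\log$ for the binary logarithm and $H$ for
the binary entropy.} from $O^*(4^k)$ to $O^*(2.54^k)$. Bj\"orklund, Kaski and
Kowalik \cite{BKK} then reached $O^*(2^k)$. All these algorithms use polynomial
space.

Edges of biological networks usually have scores, and one wants the best
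occurrence of the motif. Algebraic algorithms keep weights in the exponent of a
variable, so their time grows with the numerical value of the weights
\cite{LN}. Dynamic programming avoids this, and gives bases close to $2$ for
weighted \textsc{Steiner Tree} \cite{Fuchs} and weighted paths \cite{N25}, but
it needs exponential space.

The standard way to combine arbitrary weights with polynomial space is to guess
which elements belong to each half of the solution, and recurse
\cite{GuS,Chen,FKLPS}. This takes $2^k\cdot2^{k/2}\cdots\approx4^k$ steps. Very
recently the base $4$ was lowered to $4^{9600/9601}>3.999$ for weighted
\textsc{Steiner Tree} and \textsc{Set Cover} \cite{Four}. The new subexponential
algorithms for these two problems do not apply here, since they restrict the set
sizes \cite{CMZ,KKN} or measure time by the number of all vertices \cite{HM}.

We work with the following common generalization.

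\medskip
\noindent\textsc{Weighted $k$-MlD}. Given\\
(i) a circuit of binary addition and multiplication gates, whose inputs are
variables or the constant $1$,\\
(ii) an integer weight, written in binary, for each input gate,\\
find the least weight of a parse tree whose monomial is multilinear of degree $k$.

\medskip
A \textbf{parse tree} unfolds the circuit from its output, keeping one argument
of every addition and both arguments of every multiplication. Its monomial is the
product of its leaves, and its weight is the sum of their weights. An instance is
\textbf{tight} if it has exactly $k$ variables.

\begin{theorem}\label{th:main}
\textsc{Weighted $k$-MlD} can be solved in polynomial space by a randomized
algorithm in $O^*(3.46^k)$ time, and by a quantum algorithm in $O^*(1.86^k)$
time. Tight instances can be solved in polynomial space by a deterministic
algorithm in $O^*(3.12^k)$ time, and by a quantum algorithm in $O^*(1.77^k)$ time.
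\end{theorem}

The quantum algorithms need no quantum random access memory. For comparison, the
$O^*(1.812^k)$ algorithm for \textsc{Steiner Tree} in \cite{MIKL} and the
$O^*(1.728^k)$ algorithm for \textsc{Set Cover} in \cite{Amb} use an exponential
amount of it. A quantum base below $2$ in polynomial space was obtained for these
two problems in \cite{Four}. We do not improve the classical $O^*(2^k)$ bound for
unweighted \textsc{$k$-MlD}, and the polynomials in our bounds have large degree.

Our starting point is an observation from the sparsification of \textsc{Set
Cover} by Chen, Mao and Zhang \cite{CMZ}; see also the containers of Koana,
Kumabe and Nederlof \cite{KKN}. Every part of an optimal solution is optimal on
its own elements. Such parts are rare, so fixing one leaves short lists of
candidates for the rest. We count these parts up to about two fifths of the
solution, and give each of them an amount of time proportional to its number of
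extensions. The main lemma shows that some part of the optimum receives enough
time to be completed from its lists.

Section~\ref{sec:proof} proves Theorem~\ref{th:main}. Section~\ref{sec:motif}
derives the consequences for motifs, Steiner trees and other problems.

\section{The algorithms and their proof}\label{sec:proof}

\textbf{Removing the circuit.} An instance of \textsc{Disjoint Choice} has a
universe $U$, a number $r$ of players and a width $w$. Each player has a cost in
$\mathbb Z\cup\{\infty\}$ for each $w$-subset of $U$. A \textbf{choice} $\tau$
gives pairwise disjoint sets of finite cost to some of the players. We write
$|\tau|$ for the number of these players and $U(\tau)$ for the union of their
sets. The goal is the cheapest choice that is complete, meaning that it includes
all players. Put $K=rw$. The instance is tight if $|U|=K$.

Fix a small constant $\varepsilon$ such that $1/\varepsilon$ is an integer.

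\begin{lemma}\label{lem:reduce}
\textsc{Weighted $k$-MlD} reduces in polynomial space to
$2^{O(\varepsilon k)}n^{O(1)}$ instances of \textsc{Disjoint Choice} with
\[
 w=\varepsilon^{-1}\lceil\varepsilon^{-1}\log n\rceil,\qquad
 K\le k/(1-\varepsilon)+w,\qquad |U|\le K/\varepsilon .
\]
Each cost can be computed in $3^wn^{O(1)}$ time. The reduction is randomized in
general. On tight instances it is deterministic and produces tight instances.
\end{lemma}

\begin{proof}
We may assume $1\le k\le n$. If the instance is not tight, map its variables at
random to $k/\varepsilon$ new variables. A monomial that is not multilinear stays
so. The optimal monomial stays multilinear with probability
$\prod_{i<k}(1-i\varepsilon/k)\ge e^{-\varepsilon k}$, so
$O(e^{\varepsilon k})$ repetitions suffice.

Let $q=\varepsilon w$. A binary tree with $k$ marked nodes can be partitioned
into fewer than $6\lceil k/q\rceil$ connected pieces, each with at most $q$
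marked nodes and at most two child pieces \cite[Lemma 2.2]{KK}. Apply this to an
optimal parse tree with its variable leaves marked. Guess the tree of pieces, the
gate at the top of each piece, and the degree of each piece. There are
$n^{O(\lceil k/q\rceil)}=2^{O(\varepsilon k)}n^{O(1)}$ guesses.

A realization of a piece is a parse tree for its top gate in which, for each
child piece, one occurrence of that child's top gate is left unexpanded. Its
monomial must be multilinear of the guessed degree. Realizations of all pieces on
disjoint variable sets glue to a parse tree that is multilinear of degree $k$,
and their weights add.

Pack the pieces greedily into $r$ groups of degree at most $w$. All groups but
the last have degree above $w-q$, which gives the bound on $K$. Pad each group to
degree $w$ with private new elements and make it a player. Its cost for a set is
finite only if the set consists of its private elements and a set $B$ of
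variables. The cost is then the least weight of realizations of its pieces that
partition $B$. Dynamic programming over gates, subsets of $B$ and subsets of the
child pieces computes it in $3^wn^{O(1)}$ time.
\end{proof}

Identify $U$ with $\{0,\dots,|U|-1\}$. Multiply all costs by $2^{r|U|}$, and
charge player $i$ an extra $2^{(i-1)|U|+e}$ for using element $e$. Different
choices now have different costs. Our algorithms return only valid choices, so
the analysis may assume that the cheapest complete choice
$\tau^*=(A_1^*,\dots,A_r^*)$ exists.

The number of pairs of a player and a $w$-set is at most
$M=r(er/\varepsilon)^w$, and $M\ge2^w\ge n$. We keep $w$ and $M$ fixed in
recursive calls. The notation $f\lesssim g$ means $f\le2^{O(r)}M^{O(1)}g$.

\medskip
\noindent\textbf{The parameters.} The two cases differ in two constants and in an
increasing function $u(y)\ge0$, defined for $y\ge1$.
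\[
\begin{array}{l|c|c|l}
 & s & c & \text{definition of }u=u(y)\\ \hline
\text{tight}   & 0.406 & 1.641 & 2^y=2^u+2^{-u}\\
\text{general} & 0.445 & 1.79  & u=y-1
\end{array}
\]
Put $\lambda(y)=y+u(y)$ and $a=(c-H(s))/(1-s)$. In both cases
\begin{equation}\label{eq:par}
 H(s)+cs\le c,\qquad a>1.1,\qquad \int_a^c\frac{dy}{u(y)}<\ln\frac1{1-s}.
\end{equation}
In the tight case $H(s)=0.97435\ldots$ and $a=1.1223\ldots$. The substitution
$2^y=2\cosh v$ bounds the integral by
\[
 \int_{0.417}^{1.014}\frac{\tanh v}{v}\,dv\le
 \int_{0.417}^{1.014}\Big(1-\frac{v^2}3+\frac{2v^4}{15}\Big)dv<0.5175,
\]
while $\ln(1/0.594)>0.5208$. In the general case $H(s)=0.99125\ldots$ and
$a=1.4391\ldots$. The integral is at most $\ln(0.79/0.439)<0.5876$, while
$\ln(1/0.555)>0.5887$.

We use the following \textbf{repetition rule} twice. Suppose that for each power
of two $t\le B$ there is a randomized trial that takes time $tD$ and returns a
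complete choice or nothing. Suppose also that for some $t$ it returns the optimum
with probability at least $t/B$. Running each trial $O(B/t)$ times then finds the
optimum with bounded error, in time $O(BD\log 2B)$.

\medskip
\noindent\textbf{Short lists.} If the players have few candidates, we guess the
two halves of the universe but do not recurse. Plain backtracking inside the
halves is cheap on average.

\begin{lemma}\label{lem:lists}
Let $1\le y\le4$, and let every player have a list of at most
$8\cdot2^{\lambda(y)w}$ sets. The cheapest complete choice from the lists can be
found in time $\lesssim2^{yK}$ and polynomial space. The algorithm is
deterministic in the tight case and randomized in general.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(y)$. Divide the players into two ordered sides of sizes
$r_1=\lfloor r/2\rfloor$ and $r_2=\lceil r/2\rceil$. A split is a partition
$X=(X_1,X_2)$ of $U$; in the tight case we require $|X_b|=r_bw$. Let $\nu$ be the
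uniform distribution on splits. Call a split good if, for $b=1,2$, the optimal
sets of side $b$ lie in $X_b$. The good splits have probability
$p_0=1/\binom K{r_1w}$ in the tight case and $p_0=2^{-K}$ in general.

Given $X$, optimize each side by backtracking. The nodes at depth $j$ on side $b$
are the sequences of disjoint subsets of $X_b$ taken from its first $j$ lists.
Let $N(X)$ be the total number of nodes. A good split yields the optimum.

Let $p_{b,j}$ be the probability that $X_b$ contains a fixed set of size $jw$.
We claim that
\begin{equation}\label{eq:avg}
 2^{\lambda jw}p_{b,j}/p_0\lesssim2^{yK}\qquad(0\le j\le r_b).
\end{equation}
In the general case $\lambda=2y-1$, so the left side is $2^{(2y-2)jw+K}$, and
$jw\le(K+w)/2$. In the tight case put $p=2^{-\lambda}$. The definition of $u$
gives $1-p=2^{u-y}$, and so $p(1-p)=4^{-y}$. The left side is
\[
 p^{-jw}\binom{K-jw}{r_bw-jw}\le p^{-r_bw}(1-p)^{-(K-r_bw)}
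 \lesssim\big(p(1-p)\big)^{-K/2}=2^{yK}.
\]

By \eqref{eq:avg} we have $\mathbb E_\nu N(X)\lesssim2^{yK}p_0$. In the tight
case this says $\sum_XN(X)\lesssim2^{yK}$, so we can try all splits.

The following randomized method works in both cases. Pick $b$ and $j$ uniformly,
and pick a uniform set from each of the first $j$ lists of side $b$. Stop if
these sets overlap. Otherwise draw $X$ from $\nu$, conditioned on $X_b$
containing them. Every node counted by $N(X)$ gives one way to draw $X$. By
\eqref{eq:avg}, the probability of $X$ is therefore
$\gtrsim\nu(X)N(X)/(2^{yK}p_0)$.

Trial $t$ draws $X$ in this way and backtracks for at most $t$ nodes. Since
$1\le N(X)\le2^{O(K)}$, there is a power of two $t$ for which the good splits
with $t/2<N(X)\le t$ have $\nu$-probability $\Omega(p_0/K)$. That trial succeeds
with probability $\gtrsim t/2^{yK}$, and the repetition rule applies.
\end{proof}

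\noindent\textbf{Stable choices.} Let $Z\subseteq U$. A choice $\tau$ is
\textbf{$Z$-stable} if $U(\tau)$ avoids $Z$ and $\tau$ is the cheapest choice for
its players inside $U(\tau)\cup Z$. This can be tested by one recursive call with
$|\tau|$ players. In the tight case we always take $Z=\emptyset$, so the
recursive call is tight as well.

The optimum $\tau^*$ is $Z$-stable whenever $Z$ avoids $U(\tau^*)$. Every part
$\tau'$ of a $Z$-stable choice $\tau$ is $Z$-stable. Indeed, a cheaper
replacement for $\tau'$ inside $U(\tau')\cup Z$ would avoid the other sets of
$\tau$, and so would improve $\tau$.

Put $m=\lfloor sr\rfloor$ and $\Lambda=2^{H(s)K+r+2}$. Let $L_Z(\tau)$ be the
number of $Z$-stable choices that contain $\tau$ and have at most $m$ players.
Adding the new players in increasing order arranges these choices in a tree. We
can therefore count them with $\lesssim1$ stability tests per node. Write
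$\tau+A$ for $\tau$ extended by a set $A$ of a new player. For each new player,
\begin{equation}\label{eq:sum}
 \sum_AL_Z(\tau+A)\le L_Z(\tau).
\end{equation}

Consider the following \textbf{sampler}. Pick a uniform set $S$ of players and
stop if $|S|>m$. In the tight case let $Y$ be a uniform subset of $U$ of size
$|S|w$. In general, put each element in $Y$ independently with probability $s$.
Find recursively the cheapest choice $\sigma$ for $S$ inside $Y$, and stop if
there is none. Output $Z=Y\setminus U(\sigma)$ and a uniformly random part $\tau$
of $\sigma$.

For the analysis, let $\pi$ be the distribution that puts each element outside
$U(\tau^*)$ in $Z$ independently with probability $s$. In the tight case it is
concentrated on $\emptyset$. Call $Z$ \textbf{typical} if $\pi(Z)>0$ and
$L_Z(\emptyset)\le\Lambda/2$. The next lemma counts stable choices by the
disjoint-events argument familiar from Bollob\'as's theorem on set pairs
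\cite{Bol}.

\begin{lemma}\label{lem:sample}
The typical sets have $\pi$-probability at least $1/2$. The sampler outputs
$(Z,\tau)$ with probability at least $2^{-r}\pi(Z)L_Z(\tau)/\Lambda$.
\end{lemma}

\begin{proof}
Let $\pi(Z)>0$ and let $\sigma$ be $Z$-stable with $|\sigma|\le m$. The sampler
finds $Z$ and $\sigma$ if $S$ is the set of players of $\sigma$ and
$Y=Z\cup U(\sigma)$. Given $S$, this $Y$ has probability
$1/\binom K{|\sigma|w}\ge2^{-H(s)K}$ in the tight case. In general its
probability is
\[
 \pi(Z)(1-s)^K\Big(\frac s{1-s}\Big)^{|\sigma|w}\ge\pi(Z)2^{-H(s)K},
\]
because $s<1/2$ and $|\sigma|w\le sK$. So $(Z,\sigma)$ is found with probability
at least $4\pi(Z)/\Lambda$. These events are disjoint, which gives
$\mathbb E_\pi L_Z(\emptyset)\le\Lambda/4$. Markov's inequality proves the first
claim. Summing over $\sigma\supseteq\tau$ proves the second.
\end{proof}

\noindent\textbf{Sharing the time.} A choice with about $t$ stable extensions
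will receive time $2^{cK}t/\Lambda$. Define $y(\tau,t)$ by
\begin{equation}\label{eq:y}
 2^{y(\tau,t)(r-|\tau|)w}=2^{cK}t/\Lambda .
\end{equation}
For $|\tau|\le m$ and $t\le\Lambda$ we have $y(\tau,t)\le c/(1-s)<4$. By
Lemma~\ref{lem:lists}, this time suffices to complete $\tau$ from lists of length
about $2^{\lambda(y(\tau,t))w}$. The main lemma finds a part of $\tau^*$ for
which such lists contain the rest of $\tau^*$.

\begin{lemma}\label{lem:main}
There is a constant $r_0$ with the following property. If $r,w\ge r_0$ and $Z$ is
typical, then some $\tau\subseteq\tau^*$ with $|\tau|<m$ satisfies
$y=y(\tau,L_Z(\tau))\ge1$ and
\[
 L_Z(\tau+A_i^*)\ge2^{-\lambda(y)w}L_Z(\tau)\qquad\text{for every player $i$
 outside $\tau$.}
\]
\end{lemma}

\begin{proof}
Start with $\tau_0=\emptyset$. For $j<m$, form $\tau_{j+1}$ by adding the
remaining set $A_i^*$ that minimizes $L_Z(\tau_j+A_i^*)$. Put
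\[
 L_j=L_Z(\tau_j),\qquad y_j=y(\tau_j,L_j),\qquad d_j=\tfrac1w\log(L_j/L_{j+1}).
\]
All $\tau_j$ are $Z$-stable, so $\Lambda\ge L_0\ge\dots\ge L_m=1$. In particular
$d_j\ge0$ and $y_0\le c$. Also
\[
 y_m=\Big(c-H(s)-\frac1w-\frac2K\Big)\frac r{r-m}
\]
tends to $a$ as $r$ and $w$ grow, so we may assume $y_m>1.1$. From \eqref{eq:y},
\begin{equation}\label{eq:step}
 (r-j)y_j=(r-j-1)y_{j+1}+d_j .
\end{equation}

Suppose that no $\tau_j$ satisfies the lemma. We argue downwards from $j=m-1$,
maintaining $y_{j+1}>1.1$. For large $r$, equation \eqref{eq:step} gives $y_j>1$.
As $\tau_j$ fails the lemma, the choice of $\tau_{j+1}$ implies
$d_j>\lambda(y_j)$. Hence
\[
 y_j-y_{j+1}=\frac{d_j-y_j}{r-j-1}>\frac{u(y_j)}{r-j-1}>0,
\]
and the induction continues. Since $u$ is increasing,
\[
 \int_{y_m}^c\frac{dy}{u(y)}\ge\sum_{j<m}\frac{y_j-y_{j+1}}{u(y_j)}
 >\sum_{j<m}\frac1{r-j-1}\ge\ln\frac r{r-m}.
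\]
As $r$ and $w$ grow, the left side tends to $\int_a^c dy/u(y)$ and the right side
tends to $\ln(1/(1-s))$. This contradicts \eqref{eq:par}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}, classical part]
Choose $\varepsilon$ small enough that $w\ge r_0$. Instances with $r<r_0$ are
solved by exhaustive search in time $M^{O(1)}$. Otherwise, for each power of two
$t\le\Lambda$, trial $t$ is as follows.

\smallskip
\noindent(a) Run the sampler to get $(Z,\tau)$, and let $y=y(\tau,t)$. Stop if
$|\tau|=m$ or $y<1$.

\noindent(b) For each remaining player and each $w$-set $A$, count
$L_Z(\tau+A)$, ending the count when it reaches $t$. Put $A$ on that player's
list if the result is at least $2^{-\lambda(y)w}t/4$. Stop if a list grows beyond
$8\cdot2^{\lambda(y)w}$ sets.

\noindent(c) Complete $\tau$ by applying Lemma~\ref{lem:lists} to the remaining
players and the universe $U\setminus U(\tau)$.

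\smallskip
Let $T(r)$ bound the running time for at most $r$ players. Steps (a) and (b) take
time $\lesssim t\,T(m)$. By \eqref{eq:y}, step (c) takes time
$\lesssim2^{cK}t/\Lambda$.

For a typical $Z$, let $\tau_Z$ be given by Lemma~\ref{lem:main}, and let $t_Z$
be the least power of two that is at least $L_Z(\tau_Z)$. Then $t_Z\le\Lambda$.
Suppose that trial $t_Z$ samples $(Z,\tau_Z)$. All counts in (b) are then exact.
Since $\lambda(y(\tau,t))$ increases with $t$, every remaining $A_i^*$ is listed.
By \eqref{eq:sum}, no list is too long. So step (c) returns $\tau^*$.

There are $O(K)$ values of $t$. For one of them, the typical sets with $t_Z=t$
have $\pi$-probability $\Omega(1/K)$. By Lemma~\ref{lem:sample}, that trial
succeeds with probability $\gtrsim t/\Lambda$. The repetition rule gives
\begin{equation}\label{eq:rec}
 T(r)\lesssim2^{H(s)K}\,T(m)+2^{cK}.
\end{equation}

In the tight case we dispense with the sampler. The set $Z=\emptyset$ is typical.
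Traverse all stable $\tau$ with $|\tau|<m$, compute $L_\emptyset(\tau)$, and
round it up to a power of two $t$. If $y(\tau,t)\ge1$, run (b) and (c). Every
stable choice has at most $2^r$ parts, so the values of $t$ sum to at most
$2^{r+1}L_\emptyset(\emptyset)\lesssim\Lambda$. Thus \eqref{eq:rec} holds for a
deterministic algorithm.

In the randomized case we repeat each call polynomially often and keep the
cheapest answer. This makes its error probability negligible compared with the
inverse of the total running time. The cutoffs enforce the time bounds even if an
error occurs.

We have $m\le r/2$ and $mw\le sK$, and $H(s)+cs\le c$ by \eqref{eq:par}. So
\eqref{eq:rec} solves to
\[
 T(r)\le2^{cK}2^{O(r)}M^{O(\log2r)}.
\]
Here $r\le\varepsilon K$, and
$\log M\cdot\log2r=O(w\log^2(er/\varepsilon))\le\varepsilon K+O_\varepsilon(w)$.
Together with Lemma~\ref{lem:reduce}, the total time is
$2^{(c+O(\varepsilon))k}n^{O_\varepsilon(1)}$. Since $2^{1.641}<3.119$ and
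$2^{1.79}<3.459$, a small $\varepsilon$ gives the stated bounds.

The recursion has depth $O(\log 2r)$. Each level stores a few choices, some
counters, and $r$ lists of $2^{O(w)}=n^{O_\varepsilon(1)}$ sets. So the space is
polynomial.
\end{proof}

\noindent\textbf{Faster on a quantum computer.} We use three known
polynomial-space algorithms. Amplitude amplification \cite{BHMT} finds a
successful outcome of a trial with success probability at least $p$ using
$O(1/\sqrt p)$ runs. The other two take a number $t$ and black-box access to a
rooted tree of bounded degree and depth $d$. They make
$\sqrt t\cdot\mathrm{poly}(d,\log t)$ accesses. If the tree has at most $t$
nodes, then with bounded error the first finds a marked node whenever one exists
\cite{Mon}, and the second estimates the number of nodes within a factor of $2$
\cite{AK}. Our trees can be made binary at the price of a factor $O(M)$ in size
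and $O(\log M)$ in depth.

\begin{proof}[Proof of Theorem~\ref{th:main}, quantum part]
Costs have polynomially many bits, so binary search reduces minimization to
search. If trial $t$ of the repetition rule takes quantum time $\sqrt{tD}$, then
amplitude amplification finds the optimum in time $\sqrt{BD}$, up to polynomial
factors.

In Lemma~\ref{lem:lists}, quantum backtracking performs trial $t$ in time
$\lesssim\sqrt t$. The lemma therefore holds with time $\lesssim2^{yK/2}$.

In step (b), replace the counts by estimates. Each uses $\lesssim\sqrt t$
stability tests. Suppose again that trial $t_Z$ samples $(Z,\tau_Z)$, so that all
the trees have at most $t$ nodes. Every remaining $A_i^*$ has true count at least
$2^{-\lambda(y)w}t/2$ and is still listed. Every listed set has true count at
least $2^{-\lambda(y)w}t/8$, so by \eqref{eq:sum} no list is too long. The
success probability is thus as before, and the quantum time satisfies
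\[
 T_q(r)\lesssim2^{H(s)K/2}\,T_q(m)+2^{cK/2}.
\]
This gives time $2^{(c/2+O(\varepsilon))k}n^{O_\varepsilon(1)}$, where
$2^{1.641/2}<1.767$ and $2^{1.79/2}<1.8597$.

It remains to bound the space. Each recursive call has a unique correct answer.
We reduce its error to $2^{-\mathrm{poly}(n)}$, copy the answer, and run the call
backwards. This clears its workspace up to negligible error, so all calls at one
depth share the same polynomial workspace. The lists have polynomial length and
are read by ordinary circuits.
\end{proof}

\section{\textsc{Graph Motif} and related problems}\label{sec:motif}

The circuits below are weighted forms of standard ones \cite{GS,KK,KW}. For an
edge $vz$, let $e_{vz}$ be an input gate with label $1$ and the weight of that
edge. Other input gates have weight $0$ unless stated otherwise.

Weighted \textsc{Graph Motif} asks for a lightest subtree in which each color
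$\gamma$ occurs exactly $\mu(\gamma)\ge1$ times, where
$\sum_\gamma\mu(\gamma)=k$. Put
$\kappa=\prod_\gamma\mu(\gamma)^{\mu(\gamma)}/\mu(\gamma)!$, which is at most
$e^k$. \textsc{Colorful Motif} is the case $\kappa=1$.

\begin{theorem}
Weighted \textsc{Graph Motif} has a randomized polynomial-space algorithm with
running time $O^*(\kappa\cdot3.12^k)$. Weighted \textsc{Colorful Motif} can be
solved in polynomial space in deterministic $O^*(3.12^k)$ time, or in quantum
$O^*(1.77^k)$ time.
\end{theorem}

\begin{proof}
Delete the vertices whose color is not in the motif. For a colorful motif, let
$\chi(v)$ be the color of $v$ and define
\[
 P_{v,1}=x_{\chi(v)},\qquad
 P_{v,j}=\sum_{z\in N(v)}\ \sum_{i=1}^{j-1}e_{vz}P_{v,i}P_{z,j-i}.
\]
A parse tree of $\sum_vP_{v,k}$ describes a homomorphism from a tree with $k$
nodes to the graph, and every subtree with $k$ vertices arises in this way. If
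the monomial is multilinear, the colors are distinct and the homomorphism is
injective. This is a tight instance with the same optimum.

For other motifs, split each color $\gamma$ into $\mu(\gamma)$ shades and give
each vertex a random shade of its color. The optimal subtree becomes colorful
with probability $1/\kappa$, so $O(\kappa)$ repetitions suffice.
\end{proof}

If the subtree may use additional vertices, as in the \textsc{Min-Add} variant
discussed in \cite{K12}, the colorful problem becomes a case of \textsc{Group
Steiner Tree}. There one seeks a lightest subtree that meets each of $k$ given
vertex groups. \textsc{Steiner Tree} is the case of singleton groups.

\begin{theorem}
With nonnegative weights, \textsc{Steiner Tree} with $k$ terminals,
\textsc{Group Steiner Tree} with $k$ groups, and \textsc{Set Cover} with $k$
elements can be solved in polynomial space in deterministic $O^*(3.12^k)$ time,
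or in quantum $O^*(1.77^k)$ time.
\end{theorem}

\begin{proof}
Take one variable $x_g$ for each group $g$ and define
\[
 Q_{v,0}=\prod_{g\ni v}(1+x_g),\qquad
 Q_{v,j}=Q_{v,j-1}^2+\sum_{z\in N(v)}e_{vz}Q_{z,j-1}.
\]
A parse tree of $\sum_vQ_{v,2|V|}$ with monomial $\prod_gx_g$ traces a connected
subgraph that meets all groups and has no greater weight. Conversely, by
induction on $h$, a subtree with $h$ edges rooted at $v$ is traced by a parse
tree of $Q_{v,j}$ for every $j\ge2h$. That parse tree uses each edge once and can
select each group met by the subtree exactly once.

For \textsc{Set Cover} use $\prod_S\big(1+e_S\prod_{g\in S}(1+x_g)\big)$, where
$e_S$ has label $1$ and the weight of the set $S$. Both instances are tight.
\end{proof}

Topological motifs need one variable for each vertex, so they fall under the
general case.

\begin{theorem}
With arbitrary integer weights, each of the following can be computed in
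polynomial space in randomized $O^*(3.46^k)$ time, or in quantum $O^*(1.86^k)$
time: the least weight of a copy of a given $k$-vertex tree in a directed or
undirected graph, and the least weight of $p$ disjoint members of a family of
$q$-sets, where $k=pq$.
\end{theorem}

\begin{proof}
Root the given tree. For a tree node $b$ and a vertex $v$ let
$R_{b,v}=x_v\prod_{b'}\sum_ze_{vz}R_{b',z}$. Here $b'$ ranges over the children
of $b$, and $z$ over the neighbors of $v$ in the required direction. The parse
trees of $\sum_vR_{\mathrm{root},v}$ are the homomorphisms of the tree, and the
multilinear ones are its copies. For packing use
$\big(\sum_Se_S\prod_{v\in S}x_v\big)^p$.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Amb} A. Ambainis, K. Balodis, J. Iraids, M. Kokainis, K. Pr\=usis, and
J. Vihrovs. Quantum speedups for exponential-time dynamic programming algorithms.
In {\em SODA}, 2019.

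\bibitem{AK} A. Ambainis and M. Kokainis. Quantum algorithm for tree size
estimation, with applications to backtracking and 2-player games. In {\em STOC},
2017.

\bibitem{BKK} A. Bj\"orklund, P. Kaski, and {\L}. Kowalik. Constrained
multilinear detection and generalized graph motifs. {\em Algorithmica}, 74, 2016.

\bibitem{Bol} B. Bollob\'as. On generalized graphs. {\em Acta Math. Acad. Sci.
Hungar.}, 16, 1965.

\bibitem{BHMT} G. Brassard, P. H{\o}yer, M. Mosca, and A. Tapp. Quantum amplitude
amplification and estimation. {\em Contemporary Mathematics}, 305, 2002.

\bibitem{Chen} J. Chen, J. Kneis, S. Lu, D. M\"olle, S. Richter, P. Rossmanith,
S.-H. Sze, and F. Zhang. Randomized divide-and-conquer: improved path, matching,
and packing algorithms. {\em SIAM J. Comput.}, 38, 2009.

\bibitem{CMZ} L. Chen, Y. Mao, and G. Zhang. Refuting the Set Cover Conjecture
via decision sparsification. arXiv:2612.05587.

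\bibitem{FKLPS} F. V. Fomin, P. Kaski, D. Lokshtanov, F. Panolan, and S. Saurabh.
Parameterized single-exponential time polynomial space algorithm for Steiner
tree. {\em SIAM J. Discrete Math.}, 33, 2019.

\bibitem{Fuchs} B. Fuchs, W. Kern, D. M\"olle, S. Richter, P. Rossmanith, and
X. Wang. Dynamic programming for minimum Steiner trees. {\em Theory Comput.
Syst.}, 41, 2007.

\bibitem{GS} S. Guillemot and F. Sikora. Finding and counting vertex-colored
subtrees. {\em Algorithmica}, 65, 2013.

\bibitem{GuS} Y. Gurevich and S. Shelah. Expected computation time for
Hamiltonian path problem. {\em SIAM J. Comput.}, 16, 1987.

\bibitem{HM} M. Hajiaghayi and D. Mittal. Weighted Steiner tree in subexponential
time. arXiv:2612.02338.

\bibitem{KK} T. Koana and S. Kumabe. On problems exactly as hard as
FPT $=$ W[1]. arXiv:2612.10657.

\bibitem{KKN} T. Koana, S. Kumabe, and J. Nederlof. Subexponential-time
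algorithms for $k$-Set Cover and Hamiltonicity via containers. arXiv:2612.05927.

\bibitem{K08} I. Koutis. Faster algebraic algorithms for path and packing
problems. In {\em ICALP}, 2008.

\bibitem{K12} I. Koutis. Constrained multilinear detection for faster functional
motif discovery. {\em Inf. Process. Lett.}, 112, 2012.

\bibitem{KW} I. Koutis and R. Williams. Limits and applications of group algebras
for parameterized problems. In {\em ICALP}, 2009.

\bibitem{LFS} V. Lacroix, C. G. Fernandes, and M.-F. Sagot. Motif search in
graphs: application to metabolic networks. {\em IEEE/ACM Trans. Comput. Biology
Bioinform.}, 3, 2006.

\bibitem{LN} D. Lokshtanov and J. Nederlof. Saving space by algebraization. In
{\em STOC}, 2010.

\bibitem{MIKL} M. Miyamoto, M. Iwamura, K. Kise, and F. Le Gall. Quantum speedup
for the minimum Steiner tree problem. In {\em COCOON}, 2020.

\bibitem{Mon} A. Montanaro. Quantum-walk speedup of backtracking algorithms.
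{\em Theory of Computing}, 14, 2018.

\bibitem{N25} J. Nederlof. Weighted $k$-path and other problems in almost
$O^*(2^k)$ deterministic time via dynamic representative sets. In {\em FOCS},
2025.

\bibitem{W09} R. Williams. Finding paths of length $k$ in $O^*(2^k)$ time.
{\em Inf. Process. Lett.}, 109, 2009.

\bibitem{Four} Weighted Steiner tree and set cover in polynomial space: below
base four classically and below base two quantumly. arXiv:2612.49395.

\end{thebibliography}
\end{document}
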